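# Modified traces and the volume conjecture in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the volume conjecture for the quantum group of $\mathfrak{sl}_m$, for every $m\ge2$, on an infinite family of hyperbolic links in $S^3$. The link invariant is the one that a modified trace attaches to the Steinberg module, and for $m=2$ it is Kashaev's invariant. Its growth rate on these links is $(m^3-m)/6$ times the hyperbolic volume.

## Introduction

Modified traces extract topological invariants from objects whose quantum dimension vanishes. They were introduced for ribbon categories in [GKP] and extended to pivotal categories in [GPV], with a view to the quantum groups of all simple Lie algebras at roots of unity. The model for the theory is Kashaev's link invariant. It comes from the Steinberg module of quantum $\mathfrak{sl}_2$ [MM], and Kashaev conjectured that its growth rate is the hyperbolic volume [Ka]. We show, for an infinite family of links, that the Steinberg invariants of $\mathfrak{sl}_m$ have such a geometric meaning for every $m$.

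Let $V$ be the module of highest weight $(N-1)\rho$ over quantum $\mathfrak{sl}_m$ at $q=e^{\pi\sqrt{-1}/N}$. Color a link $L$ by $V$ and cut it open at one point. The resulting tangle acts on $V$ by a scalar $\langle L\rangle_{m,N}$, which is its modified trace when the identity of $V$ is given trace $1$. By the *volume conjecture for $\mathfrak{sl}_m$* we mean the assertion that, for hyperbolic $L$,
$$
\lim_{N\to\infty}\frac{2\pi}{N}\log\bigl|\langle L\rangle_{m,N}\bigr|=\frac{m^3-m}{6}\,\mathrm{Vol}(S^3\setminus L). \tag{1}
$$
The right side is the volume of the holonomy composed with the irreducible representation $SL_2(\mathbb C)\to SL_m(\mathbb C)$ [GTZ]. No representation of the link group in $SL_m(\mathbb C)$ has larger volume [BBI]. Formula (1) is the behavior suggested by complex Chern–Simons theory [DGLZ], [DGG].

For a braid $\beta$ on three strands, let $L_\beta$ be the union of its closure and its axis. Put $\gamma=\sigma_1\sigma_2^{-1}$ and let $\delta$ be the full twist. For $p\in\{3,6,9,\dots\}$ and $s\in\mathbb Z$, put $L_{p,s}=L_{\gamma^p\delta^s}$. This is a hyperbolic link of volume $4p\,v_{\rm tet}$, where $v_{\rm tet}$ is the volume of the regular ideal tetrahedron. For example, $L_{3,0}$ consists of the Borromean rings and their axis. We prove the following.

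(i) The conjecture (1) holds for every $L_{p,s}$ and every $m\geq 2$. More precisely, for a constant $C>0$,
$$
\bigl|\langle L_{p,s}\rangle_{m,N}\bigr|\sim C\,N^{(m^2-1)/2}\exp\Bigl(\frac{N}{2\pi}\cdot\frac{m^3-m}{6}\,\mathrm{Vol}(S^3\setminus L_{p,s})\Bigr).
$$

(ii) The spectral radius of $\gamma$ on $V^{\otimes3}$ has growth rate $(m^3-m)/6$ times the volume of the mapping torus of $\gamma$.

(iii) For a word of length $\ell$ in $\sigma_1$ and $\sigma_2^{-1}$, the growth rate of the spectral radius is at most $2\ell\,v_{\rm tet}\,(m^3-m)/6$.

In Section 2 we decompose the action of $\sigma_1$ and of $\sigma_2^{-1}$ into elementary moves on monomials in divided powers. Exactly $(m^3-m)/6$ of these moves have a quantum binomial as coefficient, and the others have coefficients of modulus one. The monomials are not linearly independent, so this does not yet compute a trace. In Section 3 we sum them over residue classes modulo $N$ and obtain bases in which a pure braid acts by essentially the same formulas. The trace becomes a sum over flows on a graph. In Section 4 we find a flow at which all the binomials are maximal at once and the phase is stationary.

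For $m=2$ the conjecture is known for several families of links; see [GL], [Ve], [Oh], and see [Sh], [MWYY] for recent work on its Chen–Yang analogue. For $m\ge3$, earlier work concerns symmetric powers of the vector representation, where the factor $(m^3-m)/6$ does not appear [CLZ]. To our knowledge, (1) was not known for any hyperbolic link when $m\geq3$.

Several ingredients are borrowed. The moves quantize Lusztig's changes of coordinates on the unipotent group [Lu2], as in the work of Feigin and Berenstein [Be]. Their number is that of the Fock–Goncharov subdivision of a tetrahedron [FG], which also underlies the cluster realization of the $R$-matrix in [SS]. The braid action in Section 2.1 is an algebraic higher rank form of Lawrence's representations [La]. The rescaling in Section 3.1 is Ringel's twist [Ri]. Monodromies whose mapping tori consist of regular tetrahedra were used for a different, rank one, volume conjecture in [BWY].

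We do not prove the full conjecture. Our bases require a pure braid, and our estimate is sharp because the tetrahedra are regular. In particular, the results say nothing about knots.

The integer $m\ge2$ is fixed in all that follows, and $N\ge3$. We write
$$
n=N-1,\qquad l=\tbinom m2,\qquad d=\tbinom{m+1}{3}=\tfrac{m^3-m}{6}.
$$

## 1. Steinberg invariants

This section fixes notation, defines the invariants and states the main results.

### 1.1. Divided powers

Let $\alpha_1,\dots,\alpha_{m-1}$ be the simple roots of $\mathfrak{sl}_m$, with $(\alpha_i,\alpha_i)=2$, and let $\rho$ be the half sum of the positive roots. The *height* of an element $\nu$ of the root lattice is $|\nu|=(\rho,\nu)$. For a vector $a$ of exponents, $|a|$ is the sum of its entries.

For now $q$ is an indeterminate and $\zeta=q^2$. For $r\in\mathbb Z$ and $k\ge0$, put
$$
\begin{bmatrix}r\\k\end{bmatrix}=\prod_{i=1}^k\frac{q^{r-i+1}-q^{-r+i-1}}{q^i-q^{-i}},\qquad \binom rk_{\!\zeta}=q^{k(r-k)}\begin{bmatrix}r\\k\end{bmatrix}.
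$$
Both symbols are zero for $k<0$.

We use the quantum group of [Lu1], in which $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. Let $U_q^-$ be the subalgebra generated by the $F_i$, graded by $\deg F_i=\alpha_i$. Its integral form is generated over $\mathbb Z[q^{\pm1}]$ by the divided powers $F_i^{(a)}$. We set $F_i^{(a)}=0$ for $a<0$. It will matter that the next lemma allows negative exponents.

**Lemma 1.** *Let $a,b,c\in\mathbb Z$.*

(a) *If $|i-j|>1$, then $F_i^{(a)}F_j^{(b)}=F_j^{(b)}F_i^{(a)}$.*

(b) *$F_i^{(a)}F_i^{(c)}=\begin{bmatrix}a+c\\a\end{bmatrix}F_i^{(a+c)}$.*

(c) *If $|i-j|=1$, then*
$$
F_i^{(a)}F_j^{(b)}F_i^{(c)}=\sum_{k\ge0}\begin{bmatrix}a+c-b\\k\end{bmatrix}F_j^{(b-a+k)}F_i^{(a+c)}F_j^{(a-k)}.
$$

*Proof.* Parts (a) and (b) follow from the definitions. In (b), note that the binomial vanishes when $0\le a+c<a$.

In (c), both sides vanish unless $a,b,a+c\ge0$. Put $F_{ij}=F_iF_j-q^{-1}F_jF_i$. The Serre relations say that $F_iF_{ij}=qF_{ij}F_i$ and $F_{ij}F_j=qF_jF_{ij}$. By induction they give
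$$
F_i^{(a)}F_j^{(b)}=\sum_r q^{-(a-r)(b-r)}F_j^{(b-r)}F_{ij}^{(r)}F_i^{(a-r)}.
$$
Use this and (b) to expand both sides of (c) in the elements $F_j^{(b-r)}F_{ij}^{(r)}F_i^{(a+c-r)}$. The coefficients on the left and on the right are
$$
q^{-(a-r)(b-r)}\begin{bmatrix}a+c-r\\a-r\end{bmatrix}
\quad\text{and}\quad
\sum_k q^{-(a+c-r)(a-r-k)}\begin{bmatrix}a+c-b\\k\end{bmatrix}\begin{bmatrix}b-r\\a-r-k\end{bmatrix}.
$$
They are equal by the $q$-Vandermonde identity, which holds for arbitrary integer upper entries [Lu1, 1.3.1]. ∎

### 1.2. The Steinberg module

Put $\lambda=n\rho$. Let $V_q$ be the simple module of highest weight $\lambda$, with highest weight vector $v$. Its dimension is $N^l$. Specialize the integral forms of $U^-_q$ and $V_q$ at $q=e^{\pi\sqrt{-1}/N}$, and call the results $U^-$ and $V$. Let $\mathfrak u\subset U^-$ be the subalgebra generated by the $F_i$. We use the following theorem of Lusztig [Lu1, 35.4.4]:
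$$
\text{the map }\ \mathfrak u\to V,\quad x\mapsto xv,\ \text{ is an isomorphism.} \tag{2}
$$
In particular $\dim\mathfrak u=N^l$.

After adjoining $q^{1/2}$, the braiding $R$ acts on the tensor square of any module with highest weight $\lambda$. It commutes with the quantum group, and $R^{\pm1}$ preserve the integral forms [Lu1, Chapter 32]. We normalize it so that
$$
R(w\otimes v)=q^{(\mu,\lambda)}\,v\otimes w\qquad\text{for $w$ of weight $\mu$.} \tag{3}
$$

### 1.3. The invariant

Let $L$ be an oriented link with zero framing, colored by $V_q$. Its Reshetikhin–Turaev invariant divided by the quantum dimension of $V_q$ is a Laurent polynomial in $q^{1/2}$. It equals the scalar by which $L$, cut open at any point, acts on $V_q$. We define $\langle L\rangle_{m,N}$ to be its value at $q^{1/2}=e^{\pi\sqrt{-1}/2N}$.

**Lemma 2.** *For a pure braid $\beta$ on three strands, $|\langle L_\beta\rangle_{m,N}|=|\operatorname{Tr}(\beta\mid V^{\otimes3})|$, where $\operatorname{Tr}$ is the ordinary trace.*

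*Proof.* Take $q$ generic and cut open the axis. Decompose $V_q^{\otimes3}$ into simple modules $X$. The closed braid may then be replaced by a linear combination of $X$-colored circles around the axis. The coefficients are the traces of $\beta$ on the multiplicity spaces. An $X$-colored circle acts on $V_q$ by $\sum_\mu\dim X_\mu\,q^{\pm2(\lambda+\rho,\mu)}$, where the sign depends on orientations. Hence the invariant is
$$
\sum_\mu q^{\pm2N(\rho,\mu)}\operatorname{Tr}\bigl(\beta\mid (V_q^{\otimes3})_\mu\bigr).
$$
The weights $\mu$ differ by elements of the root lattice. So at the root of unity the factor $q^{\pm 2N(\rho,\mu)}$ is a sign independent of $\mu$. ∎

### 1.4. Main results

The complement of $L_{\gamma^p}$ is hyperbolic and is a union of $4p$ regular ideal tetrahedra [CKP]. Multiplying a braid by $\delta$ does not change the complement of $L_\beta$. Thus $\mathrm{Vol}(S^3\setminus L_{p,s})=4p\,v_{\rm tet}$.

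**Theorem 3.** *Let $p$ be a positive multiple of $3$ and let $s\in\mathbb Z$. There is a constant $C=C(m,p,s)>0$ such that, as $N\to\infty$,*
$$
\bigl|\langle L_{p,s}\rangle_{m,N}\bigr|\sim C\,N^{(m^2-1)/2}\exp\Bigl(\frac{N}{2\pi}\,d\,\mathrm{Vol}(S^3\setminus L_{p,s})\Bigr).
$$

Write $\varrho_N(\beta)$ for the spectral radius of a braid $\beta$ on $V^{\otimes3}$.

**Theorem 4.**

(a) *If $\beta$ is a word of length $\ell$ in $\sigma_1$ and $\sigma_2^{-1}$, then $\limsup_N\frac{2\pi}{N}\log\varrho_N(\beta)\le2\ell\,d\,v_{\rm tet}$.*

(b) *$\lim_N\frac{2\pi}{N}\log\varrho_N(\gamma)=4\,d\,v_{\rm tet}=d\,\mathrm{Vol}(S^3\setminus L_\gamma)$.*

The two theorems are proved in Sections 4.4 and 4.5.

## 2. The braid action on monomials

Here we transfer the braid action to $U^-\otimes U^-$ and break it into elementary moves.

### 2.1. Coinvariants

Take $q$ generic. Let $M=U_q^-v$ be the Verma module of highest weight $\lambda$, and put
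$$
H_q=M^{\otimes3}\Big/\sum_iF_iM^{\otimes3}.
$$
For $x,z,y\in U_q^-$, let $[x,z,y]$ be the class of $xv\otimes zv\otimes yv$ in $H_q$.

**Lemma 5.**

(a) *The map $x\otimes y\mapsto[x,1,y]$ is an isomorphism $U_q^-\otimes U_q^-\to H_q$.*

(b) *For homogeneous $x,z,y$ and $a\in\mathbb Z$,*
$$
[x,F_i^{(a)}z,y]=\sum_{b+c=a}(-1)^aq^{E}\,[F_i^{(b)}x,\;z,\;F_i^{(c)}y], \tag{4}
$$
*where*
$$
E=b(b-1)-c(c-1)+bc+(c-b)n+b(\alpha_i,\deg z)-c(\alpha_i,\deg y).
$$

*Proof.* The element $F_i$ acts on $M^{\otimes3}$ as $X_1+X_2+X_3$, where
$$
X_1=F_i\otimes K_i^{-1}\otimes K_i^{-1},\qquad X_2=1\otimes F_i\otimes K_i^{-1},\qquad X_3=1\otimes1\otimes F_i .
$$
So $w_1\otimes F_iw_2\otimes w_3$ is a combination of $F_i(w_1\otimes w_2\otimes w_3)$ and two vectors with middle factor $w_2$. By induction on the height of the middle factor, the map
$$
(U_q^-)^{\otimes3}\to M^{\otimes3},\qquad z\otimes x\otimes y\mapsto z\,(xv\otimes v\otimes yv),
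$$
is onto. Source and target have the same finite dimension in each degree, so the map is bijective. This gives (a).

For (b) we may assume $a\geq0$. We have $X_rX_{r'}=\zeta X_{r'}X_r$ for $r<r'$. Writing $\equiv$ for equality in $H_q$, we get
$$
X_2^aw\equiv-(X_1+X_3)X_2^{a-1}w=-X_2^{a-1}\bigl(\zeta^{a-1}X_1+\zeta^{1-a}X_3\bigr)w .
$$
Induction on $a$ and Pascal's rule then give
$$
X_2^aw\equiv(-1)^a\sum_{b+c=a}\zeta^{\binom b2-\binom c2}\binom ab_{\!\zeta}X_3^cX_1^bw .
$$
Pass to divided powers and evaluate the $K_i$ on $w=xv\otimes zv\otimes yv$. The result is (4). ∎

By (4), the image in $H_q$ of the integral form of $M^{\otimes3}$ is the tensor square of the integral form of $U_q^-$. We may therefore specialize. **From now on $q=e^{\pi\sqrt{-1}/N}$**, and $\zeta$ is a primitive $N$-th root of unity. We obtain a graded space $H=U^-\otimes U^-$, a trilinear bracket $[x,z,y]\in H$ satisfying (4), and a degree-preserving action of the braid group on $H$. Put
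$$
T_1=q^{-(\lambda,\lambda)}\sigma_1,\qquad T_2=q^{(\lambda,\lambda)}\sigma_2^{-1},\qquad W=\mathfrak u\otimes\mathfrak u\subset H.
$$

**Proposition 6.**

(a) *For homogeneous $x,y$,*
$$
T_1[x,1,y]=q^{-n|\deg x|}[1,x,y],\qquad T_2[x,1,y]=q^{\,n|\deg y|}[x,y,1].
$$

(b) *The full twist acts in degree $\nu$ by $q^{6(\lambda,\lambda)}\vartheta_\nu$, where $\vartheta_\nu=q^{(\nu,\nu)-(6n+2)|\nu|}$.*

(c) *The braid group preserves $W$. The eigenvalues of a braid on $V^{\otimes3}$ are its eigenvalues on $W$, with multiplicities multiplied by $N^l$.*

*Proof.* Part (a) is (3).

For (b), take $q$ generic. The full twist acts on $M^{\otimes 3}$ as $q^{-3(\lambda,\lambda+2\rho)}$ times the ribbon twist. The formula for the quantum Casimir operator [Lu1, 6.1] shows that the ribbon twist multiplies a vector of weight $\mu$ by $q^{(\mu,\mu+2\rho)}$, modulo the images of the $F_i$. Put $\mu=3\lambda-\nu$ and specialize.

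For (c), the proof of Lemma 5(a), together with (2), shows that $V^{\otimes3}$ is a free $\mathfrak u$-module generated by the space $V\otimes v\otimes V$. So $V^{\otimes3}/\sum_i F_iV^{\otimes3}$ is identified with $W$. Both (a) and the case $a=1$ of (4) hold in this quotient as well as in $H$, and they determine $T_1$ and $T_2$ on $W$. Hence the two actions agree on $W$. Finally, filter $V^{\otimes3}$ by the subspaces $\mathfrak u_{\ge h}V^{\otimes3}$, where $h$ is the height. The graded pieces are $\mathfrak u_h\otimes W$, and a braid $\beta$ acts on them as $1\otimes\beta$. ∎

### 2.2. Moves

A *shape* is a triple of words in the letters $1,\dots,m-1$. Give each letter of a shape an integer exponent, and let $a$ be the vector of exponents. Replacing a letter $i$ of exponent $r$ by $F_i^{(r)}$ gives three monomials $x,z,y$. We write $[a]=[x,z,y]\in H$.

Each of the following *moves* changes the shape. It expresses $[a]$ as a linear combination of elements $[a']$ of the new shape. For the last move it expresses $T_1[a]$ or $T_2[a]$ in this way.

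- **(C)** Two neighboring letters $i,j$ with $|i-j|>1$ are exchanged. The coefficient is $1$.
- **(M)** Neighboring letters $i,i$ with exponents $k,k'$ merge into one letter with exponent $k+k'$. The coefficient is $\begin{bmatrix}k+k'\\k\end{bmatrix}$.
- **(B)** Letters $i,i-1,i$ with exponents $a_1,a_2,a_3$ become letters $i-1,i,i-1$ with exponents $a_1',a_2',a_3'$, where $a_2'=a_1+a_3$ and $a_1'+a_3'=a_2$. With $k=a_1-a_3'$ and $k'=a_3-a_1'$, the coefficient is again $\begin{bmatrix}k+k'\\k\end{bmatrix}$.
- **(S)** The first letter of the middle word splits into a new first letter of each outer word, as in (4).
- **(R)** When the middle word is empty, the first word (for $T_1$) or the third word (for $T_2$) is transferred to the middle, as in Proposition 6(a).

The linear equations relating the old and new exponents are the *conservation laws* of the move. By Lemmas 1 and 5, the moves are valid for all integer exponents.

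### 2.3. Steps

Consider the word
$$
\mathbf w=(1,2,\dots,m-1)\,(1,2,\dots,m-2)\cdots(1).
$$
It has $l$ letters. The letter $i$ in the $g$-th block is denoted $(g,i)$, so that $g+i\le m$.

For each $i$, the subword of $\mathbf w$ on the letters $i,i+1$ is a palindrome. Hence moves (C) turn the reverse of $\mathbf w$ into $\mathbf w$. They take the letter $(g,i)$ to the position $(m+1-g-i,\,i)$.

A letter $i$ placed to the left of $\mathbf w$ can be *absorbed* as follows. If $i\ge2$, it crosses the first block by moves (C) and one move (B), and comes out as a letter $i-1$. It continues in this way until it reaches the $i$-th block as a letter $1$, where it merges by a move (M).

We now express $T_1$ or $T_2$ as a sequence of moves from the shape $(\mathbf w,\emptyset,\mathbf w)$ to itself. We call this sequence a *step*.

1. Apply (R). One outer word becomes empty, and the other is called the *receiving* word.
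2. Split the letters of the middle word one at a time. Each gives a *moving* letter, which is at once absorbed by the receiving word, and a *staying* letter on the other side.
3. The staying letters form the reverse of $\mathbf w$. Turn it into $\mathbf w$ by moves (C).

The moves (M) and (B) of a step are indexed by the triples $(g,h,i)$ of positive integers with $g+h+i\le m+1$. We call these triples *sites*. There are $d$ of them. At the site $(g,h,i)$, the moving letter that came from the letter $(g,h+i-1)$ meets the $h$-th block as a letter $i$. Let $e_{g,h,i}$ be its exponent. Let $f_{g,h,i}$ be the exponent of the letter $(h,i)$ of the receiving word just before the move.

This move gives the letter $(h,i)$ the exponent $e_{g,h,i}+f_{g,h,i}$. If $g+h+i=m+1$, that is its final exponent. Otherwise it is next involved as the middle letter of the move (B) at the site $(g,h,i+1)$. The conservation law of that move is
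$$
e_{g,h,i}+f_{g,h,i}=f_{g+1,h,i}+e_{g,h+1,i}\qquad(g+h+i\le m). \tag{5}
$$
The entries of the binomial at a site are
$$
k_{g,h,i}=e_{g,h,i}-e_{g,h+1,i-1},\qquad k'_{g,h,i}=f_{g,h,i}-f_{g+1,h,i-1}, \tag{6}
$$
where terms with last index $0$ are zero.

## 3. Cyclic bases

The purpose of this section is to compute traces on $W$ by means of the moves.

### 3.1. Rescaling

Define a bilinear form on the root lattice by $\langle\alpha_i,\alpha_i\rangle=1$, $\langle\alpha_i,\alpha_{i+1}\rangle=-1$, and $\langle\alpha_i,\alpha_j\rangle=0$ otherwise. Then $(\nu,\nu')=\langle\nu,\nu'\rangle+\langle\nu',\nu\rangle$.

Given a shape, concatenate its third, second and first words, in this order. Call the letters of the result $i_1,i_2,\dots$ and their exponents $a_1,a_2,\dots$. Put
$$
\Theta(a)=\sum_{r<r'}a_ra_{r'}\langle\alpha_{i_r},\alpha_{i_{r'}}\rangle+n\,|a_{\rm mid}|,\qquad [a]'=q^{\Theta(a)}[a],
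$$
where $a_{\rm mid}$ is the vector of exponents of the middle word.

**Lemma 7.** *For the elements $[a]'$, the coefficients of the moves are as follows.*

- (C): $1$.
- (M): $\binom{k+k'}{k}_\zeta$.
- (B): $\zeta^{a_1'k}\binom{k+k'}{k}_\zeta$.
- (S): $(-1)^{b+c}\,\zeta^{\binom b2-\binom c2+nc+b\langle\alpha_i,\deg z\rangle-c\langle\alpha_i,\deg y\rangle}$.
- (R): $\zeta^{-n|a_{\rm mid}|}$ *for $T_1$, where $a_{\rm mid}$ refers to the new shape, and $1$ for $T_2$.*

*Proof.* Each old coefficient is multiplied by $q^{\Theta(a)-\Theta(a')}$. The difference $\Theta(a)-\Theta(a')$ is $0$ for (C), $kk'$ for (M), and $-n|a_{\rm mid}|$ for (R). For (B) it is
$$
a_3(a_1-a_2)+a_1'(a_2'-a_3')=2a_1'k+kk'.
$$
For (S) it is
$$
c\langle\deg y,\alpha_i\rangle-c\langle\alpha_i,\deg y\rangle+b\langle\alpha_i,\deg z\rangle-b\langle\deg z,\alpha_i\rangle-bc+n(b+c).
$$
Adding this to $E$ gives the stated formula. ∎

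We will use the $q$-Lucas theorem. For $0\le r,k\le n$, $r_1\in\mathbb Z$ and $k_1\ge0$, it says that
$$
\binom{r+Nr_1}{k+Nk_1}_{\!\zeta}=\binom rk_{\!\zeta}\binom{r_1}{k_1}. \tag{7}
$$
It follows, for either sign of $r_1$, from the $q$-binomial theorem and the identity $\prod_{i=0}^n(1-\zeta^ix)=1-x^N$.

### 3.2. Cyclic vectors

Let $\widehat H$ be the product of the homogeneous components of $H$. Give each letter of a shape a nonzero complex *parameter*, and let $t$ be the vector of parameters. Define
$$
G^a(t)=\sum_jt^j\,[a+Nj]'\in\widehat H,
$$
where $j$ runs over all integer vectors. In each degree only finitely many terms are nonzero, and
$$
G^{a+Nj}(t)=t^{-j}G^a(t). \tag{8}
$$

We let the moves act on parameters. In (C) and (R) each letter keeps its parameter. For the other moves the rules are
$$
\text{(M)}\ \ (t_1,t_2)\mapsto t_1+t_2,\qquad\qquad \text{(S)}\ \ t_1\mapsto(-t_1,-t_1),
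$$
$$
\text{(B)}\ \ (t_1,t_2,t_3)\mapsto\Bigl(\frac{t_2t_3}{t_1+t_3},\ t_1+t_3,\ \frac{t_1t_2}{t_1+t_3}\Bigr).
$$

**Lemma 8.** *Suppose a move takes $t$ to a well-defined vector $t'$ with nonzero entries. Then the identity of the move remains true, with the coefficients of Lemma 7, when $[a]'$ is replaced by $G^a(t)$ and $[a']'$ by $G^{a'}(t')$, under the following provisos.*

(a) *For* (M), *assume $0\le k,k'\le n$.*

(b) *For* (B), *assume $0\le a_1+a_3-a_2\le n$, and sum over the terms with $k,k'\ge0$.*

(c) *For* (S), *let $b$ run over any system of representatives modulo $N$.*

*Proof.* Apply the move to each term of $G^a(t)$. By Lemma 7, the coefficients are $N$-periodic in the exponents of the letters that the move does not touch. For (C) and (R) they are periodic in all exponents, and there is nothing more to prove.

For (S), adding $N$ to $b$ or to $c$ multiplies the coefficient by $(-1)^N\zeta^{\pm\binom N2}=-1$. This accounts for the new parameters $-t_1$.

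For (M), formula (7) turns the coefficient of the term $(j_1,j_2)$ into $\binom{k+k'}{k}_\zeta\binom{j_1+j_2}{j_1}$. Here the first factor is zero if $k+k'\geq N$. The binomial theorem finishes this case.

For (B), assume first that $|t_1|<|t_3|$. Expand all the terms $t^j[a+Nj]'$, including those that vanish because an exponent is negative. Write the summation index of Lemma 1(c) as $k+Nk_1$ with $0\le k\le n$. The new exponents are $a'+Nj'$, where
$$
j_2'=j_1+j_3,\qquad j_3'=j_1-k_1,\qquad j_1'=j_2-j_3'.
$$
By (7), the total coefficient of $[a'+Nj']'$ is $\zeta^{a_1'k}\binom{k+k'}{k}_\zeta$ times
$$
\sum_{k_1\ge0}\binom{j_2'-j_1'-j_3'}{k_1}\,t_1^{\,j_3'+k_1}\,t_2^{\,j_1'+j_3'}\,t_3^{\,j_2'-j_3'-k_1}=(t')^{j'}.
$$
The series converges absolutely, which justifies the rearrangement. In each degree both sides of the resulting identity are rational functions of $t$. So the identity holds whenever $t_1+t_3\neq0$. ∎

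For the shape $(\mathbf w,\emptyset,\mathbf w)$, let $\mathcal S(t)\subset\widehat H$ be the span of the $G^a(t)$. The *initial form* of a nonzero element of $\widehat H$ is its nonzero component of least height.

**Lemma 9.** *Let $t$ have nonzero entries.*

(a) *As $a$ runs over a system of representatives modulo $N$, the $G^a(t)$ form a basis of $\mathcal S(t)$. The initial forms of the elements of $\mathcal S(t)$ span $W$.*

(b) *If a braid preserves $\mathcal S(t)$, then it has the same characteristic polynomial on $\mathcal S(t)$ and on $W$.*

*Proof.* Define cyclic vectors in the same way for the single word $\mathbf w$. They lie in the completion of $U^-$, and by (8) their span $S$ has dimension at most $N^l$.

Prefixing a letter $i$ of exponent $1$ to a rescaled monomial is the operation $x\mapsto q^{\langle\alpha_i,\deg x\rangle}F_ix$. Absorb this letter as in Section 2.3. The moving letter always has exponent $0$ or $1$, so only binomials with $k\le1$ occur. The coefficients are therefore $N$-periodic in the exponents of $\mathbf w$, and these exponents change by constant vectors. Hence the operation preserves $S$.

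The cyclic vector with $a=0$ has initial form $1$. Applying the above operations to it shows that the span of the initial forms of $S$ contains $\mathfrak u$. A finite-dimensional subspace has the same dimension as the span of its initial forms. So (2) gives $\dim S=N^l$, and that span is exactly $\mathfrak u$.

The space $\mathcal S(t)$ is obtained from the tensor product of two such spaces by multiplying each component $x\otimes y$ by $q^{\langle\deg y,\deg x\rangle}$. This rescaling preserves $W$, and (a) follows. For (b), a braid preserves the filtration of $\mathcal S(t)$ by height, and the associated graded space is $W$. ∎

### 3.3. The matrix of a pure braid

Let $(z_1,z_2,z_3)$ be an ordering of the numbers $0,1,2$. In the shape $(\mathbf w,\emptyset,\mathbf w)$, give every letter of the first word the parameter $z_1-z_2$, and every letter of the third word the parameter $z_3-z_2$.

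Follow these parameters through a step. Suppose the middle word has parameter $-\varepsilon$ and the receiving word has parameter $\eta$. Then the moving and staying letters are created with parameter $\varepsilon$. The move (M) sends $(\varepsilon,\eta)$ to $\varepsilon+\eta$. The move (B) sends $(\varepsilon,\varepsilon+\eta,\eta)$ to $(\eta,\varepsilon+\eta,\varepsilon)$. By induction along the sites, the letters with exponents $e$, $f$ and $e+f$ have parameters $\varepsilon$, $\eta$ and $\varepsilon+\eta$.

Thus all parameters are nonzero differences of the $z_r$. The step $T_1$ exchanges $z_1$ and $z_2$, and the step $T_2$ exchanges $z_2$ and $z_3$. By Lemma 8, a word in $T_1,T_2$ that represents a pure braid preserves $\mathcal S(t)$.

For $0\le k,k'\le n$, put $\mathsf b(k,k')=\begin{bmatrix}k+k'\\k\end{bmatrix}$. This number is positive if $k+k'\le n$, and zero otherwise. Let $\bar k\in\{0,\dots,n\}$ be the residue of $k$ modulo $N$. For each letter of each shape that occurs, choose $N$ consecutive integers in $[-mN,mN]$ as representatives for its exponent.

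**Proposition 10.** *Each move is given on cyclic vectors by a matrix $\mathsf C(a,a')$, indexed by the representatives, with the following properties. Here $K$ depends only on $m$.*

(a) *$\mathsf C(a,a')=0$ unless the conservation laws hold modulo $N$.*

(b) *$|\mathsf C(a,a')|\le K\,\mathsf b(\bar k,\bar k')$ for* (M) *and* (B), *and $|\mathsf C(a,a')|\le K$ for the other moves.*

(c) *Suppose the conservation laws hold in $\mathbb Z$. For* (M) *and* (B), *suppose also that $k,k'\ge0$ and $k+k'\le n$. Then $\mathsf C(a,a')$ is the coefficient of Lemma 7.*

*Proof.* If $a$ satisfies the proviso of Lemma 8, apply that lemma directly. In (S), let $b$ run over the chosen representatives. If $a$ does not satisfy the proviso, first use (8) to replace it by a vector $a+Nj$ that does, with $j$ bounded. Then use (8) to rewrite each resulting term with its chosen representative.

Distinct terms have distinct residues. The factors introduced by (8) are monomials of bounded degree in the numbers $\pm1,\pm2$. This gives (a) and (b). In the situation of (c), no such factor is introduced. ∎

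## 4. Asymptotics

We now evaluate the trace asymptotically. Until Section 4.5, $p$ is a positive multiple of $3$. The braid $\gamma^p$ is pure and consists of $2p$ steps, indexed by $\tau\in\mathbb Z/2p$. Odd steps are $T_1$ and even steps are $T_2$. The total number of sites is $D=2pd$.

### 4.1. Flows

A term in the trace of the product of the matrices $\mathsf C$ is a cyclic sequence of exponent vectors. All of these exponents can be expressed through the variables $e^\tau_{g,h,i}$ and $f^\tau_{g,h,i}$. Indeed, the receiving word of one step is the word that is split in the next step, and the staying letters of that next step form the receiving word of the step after it. The conservation laws are therefore (5) together with
$$
e^\tau_{g,h,i}+f^\tau_{g,h,i}=e^{\tau+1}_{h,1,i}+f^{\tau+2}_{1,g,i}\qquad(g+h+i=m+1). \tag{9}
$$
A *flow* is a solution of (5) and (9). Let $\mathcal F$ be the lattice of integer flows.

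**Lemma 11.**

(a) *The lattice $\mathcal F$ has rank $D+m-1$.*

(b) *The map $(e,f)\mapsto(k,k')$ defined by (6) is an automorphism of $\mathbb Z^{2D}$.*

(c) *The assignment $e^\tau_{g,h,i}=f^\tau_{g,h,i}=i$ is a flow $\phi_0$, and it has $k=k'=1$ at every site.*

*Proof.* There is one equation for each site. Each of the $2D$ variables occurs exactly once on a left side and exactly once on a right side. So $\mathcal F$ is the lattice of cycles of a directed graph with $D$ vertices and $2D$ edges.

The edges preserve $i$. By (5), the sites with given $\tau$ and $i$ lie in one component, and (9) joins $\tau$ to $\tau+1$. Hence the graph has $m-1$ components, which gives (a). The map (6) is unitriangular with respect to $i$, which gives (b). Part (c) is immediate. ∎

### 4.2. The size of a binomial

Let $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$ be the Lobachevsky function. On the triangle $x+x'+x''=\pi$, $x,x',x''\ge0$, the function $\Lambda(x)+\Lambda(x')+\Lambda(x'')$ has a unique maximum. It is attained at $x=x'=x''=\pi/3$, it is nondegenerate, and its value is $v_{\rm tet}$ [Mi].

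**Lemma 12.** *Let $0\le k,k'\le n$, and write $k=N/3+y$ and $k'=N/3+y'$.*

(a) *There are absolute constants $c_1,c_2>0$ such that*
$$
\mathsf b(k,k')\le N^{c_1}\exp\Bigl(\frac{N}{\pi}v_{\rm tet}-\frac{c_2}{N}(y^2+y'^2)\Bigr).
$$

(b) *Uniformly for $|y|,|y'|\le N^{3/5}$,*
$$
\mathsf b(k,k')\sim3^{-1/4}N^{-1/2}\exp\Bigl(\frac{N}{\pi}v_{\rm tet}-\frac{\pi}{\sqrt3\,N}(y^2+yy'+y'^2)\Bigr).
$$

*Proof.* We may assume $k+k'\le n$. Put $\{k\}!=\prod_{r=1}^k2\sin(\pi r/N)$. Since $\{k\}!\,\{n-k\}!=N$, we have
$$
\mathsf b(k,k')=\frac{N}{\{k\}!\,\{k'\}!\,\{n-k-k'\}!}.
$$
Comparison with an integral gives $\log\{k\}!=-\frac N\pi\Lambda(\pi k/N)+O(\log N)$, uniformly for $0\le k\le n$. This and the nondegenerate maximum above prove (a).

For $N/4\le k\le N/2$, write $2\sin x$ as $2x\cdot(\sin x/x)$. Apply Stirling's formula to the product of the first factors, and the midpoint rule to the logarithms of the second factors. This gives
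$$
\{k\}!=\sqrt N\,\exp\Bigl(-\frac N\pi\Lambda\Bigl(\frac{\pi(k+\frac12)}{N}\Bigr)\Bigr)\bigl(1+O(1/N)\bigr).
$$
The three arguments of $\Lambda$ that occur in $\mathsf b(k,k')$ add up to $\pi+\pi/2N$. Expand at $\pi/3$, using $\Lambda'(\pi/3)=-\frac12\log3$ and $\Lambda''(\pi/3)=-1/\sqrt3$. The cubic terms contribute $O(N^{-1/5})$ to the exponent, and (b) follows. ∎

### 4.3. The phase

For an integer flow $\phi$, let $\omega(\phi)$ be the product of the original coefficients, before rescaling, of all the moves (R) and (S). Let $\nu(\phi)$ be the total degree of $\phi$, which is the same for all shapes.

**Lemma 13.** *There is a real quadratic form $Q$ on $\mathcal F\otimes\mathbb R$, independent of $N$, with the following property. Write an integer flow as $\phi=\frac N3\phi_0+\psi$. Then*
$$
\omega(\phi)\,\vartheta_{\nu(\phi)}^{\,s}=\chi_N\exp\Bigl(\frac{\pi\sqrt{-1}}{N}\bigl(Q(\psi)+O(\|\psi\|)\bigr)\Bigr),
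$$
*where $|\chi_N|=1$ and $\chi_N$ does not depend on $\phi$.*

*Proof.* Number the letters of $\mathbf w$ as $i_1,\dots,i_l$. For $x,y\in\mathbb R^l$, put
$$
P(x,y)=\sum_rx_ry_r+\sum_{r<r'}x_ry_{r'}(\alpha_{i_r},\alpha_{i_{r'}}).
$$
Then $P(x,y)+P(y,x)=(\deg x,\deg y)$. Let $\iota\in\mathbb Z^l$ have the entry $i$ at the letter $(g,i)$, so that $\deg\iota=2\rho$. We claim that
$$
P(\iota,x)=P(x,\iota)=|x|. \tag{10}
$$
The coefficient of $x_{(g,i)}$ in $P(\iota,x)$ receives $i$ from the letter itself, $-(i-1)$ from its own block, and $2i-(i-1)-(i+1)=0$ from each earlier block. Hence $P(\iota,x)=|x|$. The other equality follows because $(2\rho,\deg x)=2|x|$.

Consider one step. Let $b,c\in\mathbb Z^l$ be the exponents that its moves (S) send to the first and third words. Let $y_0$ be the exponent vector of the third word just after (R). The sum of the numbers $E$ in (4) over this step is
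$$
P(b,b)+P(b,c)-P(c,c)-P(c,y_0)-P(y_0,c)+N(|c|-|b|).
$$
Since $q^N=-1$, the last term cancels the signs in (4).

Let $u_\tau$, $w_\tau$ and $y_\tau$ be the exponent vectors of the moving letters, the staying letters and the initial receiving word in step $\tau$. For odd $\tau$ we have $(b,c,y_0)=(w_\tau,u_\tau,y_\tau)$. For even $\tau$ we have $(b,c,y_0)=(u_\tau,w_\tau,0)$. Including the moves (R), we obtain $\omega(\phi)=q^{\sum_\tau\Phi_\tau}$, where, omitting the index $\tau$,
$$
\Phi_\tau=\begin{cases}
P(w,w)+P(w,u)-P(u,u)-P(u,y)-P(y,u)-n|u+w| & \text{for $\tau$ odd,}\\[2pt]
P(u,u)+P(u,w)-P(w,w)+n|u+w| & \text{for $\tau$ even.}
\end{cases}
$$

For the flow $\phi_0$, all three vectors equal $\iota$. Write $u=\frac N3\iota+u'$, and likewise for $w$ and $y$. By (10), up to $O(\|\psi\|)$, the part of $\Phi_\tau$ that is linear in $\psi$ is
$$
-2N|u'_\tau|-\tfrac{2N}{3}|y'_\tau|\quad(\tau\text{ odd}),\qquad\quad 2N|u'_\tau|+\tfrac{2N}{3}|w'_\tau|\quad(\tau\text{ even}).
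$$
The staying letters of one step form the receiving word of the next, so $|w'_\tau|=|y'_{\tau+1}|$. The terms with coefficient $2N/3$ therefore cancel in the sum over $\tau$. What remains is
$$
2N\sum_\tau(-1)^\tau|u'_\tau|=2N\sum_\tau(-1)^\tau|u_\tau|.
$$
This is an integer multiple of $2N$, and $q^{2N}=1$. The quadratic part of $\sum_\tau\Phi_\tau$ does not depend on $N$.

Finally, $\nu(\phi)=2N\rho+\nu'$, where $\nu'$ lies in the root lattice and depends linearly on $\psi$. From the definition of $\vartheta$,
$$
\vartheta_{\nu(\phi)}=\vartheta_{2N\rho}\;q^{(\nu',\nu')+4N|\nu'|-(6N-4)|\nu'|}=\vartheta_{2N\rho}\;q^{(\nu',\nu')+4|\nu'|}.
$$
This factor also has the required form. ∎

### 4.4. Proof of Theorem 3

The scalar $\vartheta_\nu$ depends only on $\nu$ modulo $N$, because $(\nu,\nu)=2\langle\nu,\nu\rangle$. So the operator $\vartheta$ that acts by $\vartheta_\nu$ in degree $\nu$ is diagonal in the basis $G^a(t)$. By Lemma 2, Proposition 6 and Lemma 9,
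$$
\bigl|\langle L_{p,s}\rangle_{m,N}\bigr|=N^l\,|Z_N|,\qquad Z_N=\operatorname{Tr}\bigl(\vartheta^s(T_2T_1)^p\mid\mathcal S(t)\bigr). \tag{11}
$$

For each letter of each shape, choose as representatives the integers in $[a^*-N/2,\,a^*+N/2)$, where $a^*$ is the exponent of that letter in $\frac N3\phi_0$. By Proposition 10(a), $Z_N$ is a sum over flows modulo $N$. Each term is a product of entries $\mathsf C(a,a')$ and a factor $\vartheta_\nu^s$.

Call a flow modulo $N$ *central* if $\bar k$ and $\bar k'$ are within $N^{3/5}$ of $N/3$ at every site. There are at most $N^{2D}$ flows modulo $N$. By Proposition 10(b) and Lemma 12(a), the flows that are not central contribute
$$
O\Bigl(N^{O(1)}\,e^{NDv_{\rm tet}/\pi}\,e^{-c_2N^{1/5}}\Bigr). \tag{12}
$$

Now take a central flow modulo $N$. By Lemma 11(b), there is a unique integer vector $\phi=(e,f)$ with $(k,k')=(\bar k,\bar k')$. By Lemma 11(c), $\phi=\frac N3\phi_0+O(N^{3/5})$. So the two sides of each equation (5) or (9) differ by a multiple of $N$ that is $O(N^{3/5})$. For large $N$, it follows that $\phi$ is an integer flow and that its exponents are the chosen representatives. Conversely, every integer flow with all $k,k'$ within $N^{3/5}$ of $N/3$ arises in this way.

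Proposition 10(c) applies to every move of such a flow. The rescaling factors $q^{\Theta}$ cancel around the cycle. Hence the contribution of $\phi$ is exactly
$$
\omega(\phi)\,\vartheta^{\,s}_{\nu(\phi)}\prod_{\text{sites}}\mathsf b(k,k').
$$
By Lemmas 12(b) and 13, with $\psi=\phi-\frac N3\phi_0$, this is
$$
\chi_N\,3^{-D/4}N^{-D/2}\,e^{NDv_{\rm tet}/\pi}\;e^{-\mathcal Q(\psi)/N}\,(1+o(1)),
$$
uniformly in $\phi$, where
$$
\mathcal Q(\psi)=\frac{\pi}{\sqrt3}\sum_{\text{sites}}\bigl(k(\psi)^2+k(\psi)k'(\psi)+k'(\psi)^2\bigr)-\pi\sqrt{-1}\,Q(\psi).
$$
By Lemma 11(b), the real part of $\mathcal Q$ is positive definite on $\mathcal F\otimes\mathbb R$.

Put $r=D+m-1$, the rank of $\mathcal F$. The points $\psi/\sqrt N$ run over the part of a translate of the lattice $N^{-1/2}\mathcal F$ that lies in a region exhausting $\mathcal F\otimes\mathbb R$. Thus we have a convergent Riemann sum:
$$
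N^{-r/2}\sum_{\phi\ \text{central}}e^{-\mathcal Q(\psi)/N}\longrightarrow I=\int_{\mathcal F\otimes\mathbb R}e^{-\mathcal Q(x)}\,dx,
$$
where $\mathcal F$ has covolume one. The corresponding sum of absolute values is bounded, so the factors $1+o(1)$ do not affect the limit. A Gaussian integral with positive definite real part equals $\pi^{r/2}(\det\mathcal Q)^{-1/2}$, so $I\ne0$. The error (12) is negligible in comparison, and therefore
$$
|Z_N|\sim3^{-D/4}\,|I|\;N^{(m-1)/2}\,e^{NDv_{\rm tet}/\pi}.
$$
Insert this in (11). We have
$$
l+\frac{m-1}{2}=\frac{m^2-1}{2},\qquad 2D\,v_{\rm tet}=d\cdot4p\,v_{\rm tet}=d\,\mathrm{Vol}(S^3\setminus L_{p,s}),
$$
and the theorem follows with $C=3^{-D/4}|I|$. ∎

### 4.5. Proof of Theorem 4

For (a), the braid $\beta^6$ is pure. By Proposition 6(c) and Lemma 9(b), $\varrho_N(\beta)^6$ is the spectral radius of a product of matrices $\mathsf C$. The number of these matrices does not depend on $N$, and their sizes are $N^{O(1)}$.

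Exactly $6\ell d$ of them come from moves (M) and (B). By Proposition 10(b) and Lemma 12(a), their entries are at most $N^{O(1)}e^{Nv_{\rm tet}/\pi}$ in modulus. The other matrices have bounded entries. Hence
$$
\varrho_N(\beta)\le N^{O(1)}e^{N\ell d\,v_{\rm tet}/\pi},
$$
which proves (a).

For (b), the upper bound is (a) with $\ell=2$. For the lower bound, Lemma 2 gives
$$
\varrho_N(\gamma)^3\ge N^{-3l}\,\bigl|\langle L_{3,0}\rangle_{m,N}\bigr|,
$$
and Theorem 3 applies to the right side. ∎
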